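\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OM}{\Omega}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Tl}[1]{\mathcal{T}_{#1}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\yin}{y_{\mathrm{in}}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A two-level optimized Schwarz method in space and time]
{A scalable two-level optimized Schwarz method in space and time for
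quasilinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Optimized Schwarz methods exchange data between neighboring subdomains only,
and they need a coarse correction in order to be scalable. We construct such a
correction for parabolic equations that are discretized by a hybridizable
discontinuous Galerkin method and decomposed in both space and time. The flux is
strongly monotone and Lipschitz in the gradient, and merely measurable in space
and time. The coarse problem has one unknown per space-time subdomain. It is a
linear finite volume scheme which does not depend on the flux. For subdomains of
diameter $H$ and time slabs of length about $H^2$, we prove that the stationary
two-level iteration converges from every initial guess, at a rate independent of
the number of subdomains, the number of slabs, the time step and the final time.
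With Robin transmission conditions the contraction factor is $1-c\sqrt{h/H}/k$,
where $h$ is the mesh size and $k$ the polynomial degree. With a multilevel
impedance on each face it is $1-c/\log(H/h)$ for fixed $k$, cross-points
included. A model problem shows that both estimates are sharp.
\end{abstract}

\maketitle

\section{Introduction}

We want to solve in parallel the parabolic problem
\begin{equation}\label{eq:pde}
\begin{array}{rcll}
\partial_t u-\nabla\cdot A(x,t,\nabla u)&=&f\quad&\text{in }\OM\times(0,T],\\
u&=&0&\text{on }\partial\OM\times(0,T],\\
u(\cdot,0)&=&u_0&\text{in }\OM,
\end{array}
\end{equation}
where $\OM\subset\RE^d$, $d\ge2$, is a bounded Lipschitz polyhedron, and $f$,
$u_0$ and $A(\cdot,\cdot,0)$ are square integrable. The flux $A$ is measurable in
$(x,t)$, and there are $a_0,a_1>0$ such that for all $\xi,\xi'\in\RE^d$
\begin{equation}\label{eq:flux}
\begin{aligned}
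(A(x,t,\xi)-A(x,t,\xi'))\cdot(\xi-\xi')&\ge a_0|\xi-\xi'|^2,\\
|A(x,t,\xi)-A(x,t,\xi')|&\le a_1|\xi-\xi'|.
\end{aligned}
\end{equation}
An implicit discretization with time step $\tau$ gives one large system for all
time steps. To solve it on many processors, one cuts $\OM\times(0,T]$ into small
cylinders, solves on all of them at once, and iterates. The method is
\emph{scalable} if its contraction factor does not deteriorate when cylinders are
added, in space or in time.

Optimized Schwarz methods (OSM) couple the subdomains through Robin or more
general impedance conditions \cite{Lions,Gander}. They are well suited to
hybridizable discontinuous Galerkin (HDG) discretizations, which have no unknowns
at cross-points \cite{GH15}. Gander and Hajian \cite{GH18} analyzed the
many-subdomain case for one backward Euler step of the heat equation, building on
ideas of Qin and Xu \cite{QinXu}. They obtained the contraction factor
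$1-O(\sqrt{hH}/k)$ for $\tau=O(1)$, and the scalable factor $1-O(\sqrt{h/H}/k)$
for $\tau=O(H^2)$. They left open the construction and analysis of a coarse
correction.

For linear elliptic problems, coarse corrections for OSM have been studied in
\cite{Dubois,GHS,KL,LNS}. The closest to ours is the two-level 2-Lagrange
multiplier method of Karangelis and Loisel \cite{KL}, which also uses the
subdomain constants of Nicolaides \cite{Nicolaides}. Less is known when many time
steps are solved together. Schwarz waveform relaxation \cite{GS,GK,GHal} slows
down on long time windows as the number of subdomains grows. Its combinations
with parareal converge for linear problems \cite{GJS,BJMO}, but they have no
coarse level in space. For linear equations, Li and Cai \cite{LiCai} proved
uniform bounds for two-level overlapping space-time Schwarz preconditioners under
conditions on the discretization, and Badia and Olm \cite{BO} observed weak
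scalability of a space-time balancing preconditioner numerically. For quasilinear
equations and two subdomains, Engstr\"om and Hansen \cite{EH} proved linear
convergence of modified Dirichlet--Neumann methods, and convergence of the
Robin--Robin method. The time-parallel solvers in \cite{NS,CMS} follow another
route and precondition a global variational formulation. We know of no published
scalable estimate for an OSM in space and time, even for the heat equation.

We prove such an estimate for \eqref{eq:pde}, for a stationary iteration with no
damping, Krylov acceleration or outer linearization. The idea is the following.
The map from the data entering a space-time subdomain to the data leaving it
conserves mass, and it strictly contracts the part orthogonal to the constants.
If the constants are treated implicitly, the global contraction factor is at most
the local one. No approximation property of the coarse space is needed, and this
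is why rough coefficients and nonlinearity do no harm.

The local factor depends on the transmission conditions. Robin conditions give
the square root of $h/H$. Claeys and Parolin \cite{CP} remove the dependence on
$h$ at cross-points by means of a nonlocal exchange operator. Pechstein
\cite{Pechstein} raised the question of impedances that keep the exchange local
and still give a rate that depends only mildly on $h$. For HDG we give an
explicit impedance of this kind, which loses one logarithm.

Section \ref{sec:hdg} describes the discretization, and Section \ref{sec:osm}
defines and analyzes the two-level method. Our main results are Theorem
\ref{thm:main}, which reduces the global rate to a local inequality, Theorem
\ref{thm:robin} for Robin conditions, and Theorem \ref{thm:haar} for the
multilevel impedance. Corollary \ref{cor:wr} covers waveform relaxation. In
Section \ref{sec:sharp} we prove matching lower bounds for a model problem.

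\section{The HDG method}\label{sec:hdg}

\subsection{Notation}
Let $\Th$ be a conforming, shape-regular and quasi-uniform simplicial mesh of
$\OM$ of size $h$, and let $k\ge1$. The space $X_h$ consists of the pairs
$V=(v,\varphi)$, where $v$ is a polynomial of degree at most $k$ on each element
and $\varphi$ is such a polynomial on each face. In the subspace $X_h^0$ we have
$\varphi=0$ on $\partial\OM$. The penalty parameter is $\mu=\alpha k^2/h$ with
$\alpha>0$ fixed. For a union $D$ of elements we set
\[
|V|_{1,D}^2:=\sum_{K\subset D}\big(\norm{\nabla v}_K^2
+\mu\norm{v-\varphi}_{\partial K}^2\big).
\]
Here $\norm{\cdot}_D$ and $(\cdot,\cdot)_D$ refer to $L^2(D)$. We write $|D|$ for
the measure of $D$ and $\bar v_D$ for the mean of $v$ over $D$. With $t_n=n\tau$,
a sequence $(v^n)$ is identified with the function equal to $v^n$ on
$(t_{n-1},t_n]$.

\subsection{Domain decomposition setting}
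We assume that $\Th$ refines a conforming, shape-regular and quasi-uniform
simplicial mesh $\Tl0$ of size $H$, whose faces we call \emph{coarse faces}. The
non-overlapping subdomains $\OM_1,\dots,\OM_{N_s}$ cover $\OM$. Each is a union of
a bounded number of simplices of $\Tl0$, connected through faces. Cross-points are
allowed. We denote by $X_i$ the restriction of $X_h$ to $\overline\OM_i$, and by
$\Lambda_i$ the space of traces $\varphi|_{\partial\OM_i}$.

The time interval consists of slabs $I_1,\dots,I_{N_t}$ of $M$ steps each. The
space-time subdomains are the cylinders $\OM_i\times I_j$, and
$\Sigma=\partial\OM_i\times I_j$ is the lateral boundary of the one under
consideration. For a given $\tau>0$ our standard choice is
\begin{equation}\label{eq:slab}
M:=\text{the smallest of the numbers $1,4,4^2,\dots$ with }M\tau\ge H^2.
\end{equation}

Constants $c,C>0$ depend only on $d$, on the shape regularity and
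quasi-uniformity of the meshes, on the number of coarse simplices per subdomain,
on $\alpha$, and on $\alpha_0,\alpha_1$ in \eqref{eq:A} below. They do not depend
on $h$, $H$, $k$, $\tau$, $T$, $N_s$, $N_t$ or the data.

We use the broken Poincar\'e and trace inequality
\begin{equation}\label{eq:poincare}
H^{-2}\norm{v-\bar v_{\OM_i}}_{\OM_i}^2
+H^{-1}\norm{\varphi-\bar v_{\OM_i}}_{\partial\OM_i}^2\le C|V|_{1,\OM_i}^2,
\qquad V\in X_i.
\end{equation}
On one coarse simplex this follows from the inequalities for piecewise $H^1$
functions in \cite{Brenner} and \cite[Lemma 3.1]{FK}. They bound
$H^{-2}\norm{v-\bar v}^2$ and the trace term for $v-\bar v$ by the squared broken
gradient plus $h^{-1}$ times the squared jumps. The estimate extends to $\OM_i$
because adjacent simplices share $\varphi$ on their common face. It also holds on
a single element, with $h$ in place of $H$.

\subsection{Hybridizable formulation}
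At step $n$, each element $K$ carries a form $a_K^n(U,V)$ which is linear in $V$.
We assume that for all $U,U',V$
\begin{equation}\label{eq:A}
\begin{aligned}
a_K^n(U,U-U')-a_K^n(U',U-U')&\ge\alpha_0|U-U'|_{1,K}^2,\\
|a_K^n(U,V)-a_K^n(U',V)|&\le\alpha_1|U-U'|_{1,K}|V|_{1,K},
\end{aligned}
\end{equation}
with constants $\alpha_0,\alpha_1>0$. Decreasing $\alpha_0$ if necessary, we take
$\alpha_0\le\frac12$. Nothing else about the forms will be used.

\begin{example}
Let $U=(u,\lambda)$. For the heat equation, the hybridizable interior penalty
(IPH) method \cite{CGL,GH18} has
\[
a_K^n(U,V)=(\nabla u,\nabla v)_K-(\partial_{\boldsymbol n}u,v-\varphi)_{\partial K}
-(\partial_{\boldsymbol n}v,u-\lambda)_{\partial K}
+\mu(u-\lambda,v-\varphi)_{\partial K}.
\]
For general $A$ one can use a discrete gradient, as in \cite{DD}. Define the
vector polynomial $\mathcal GV$ of degree $k$ by
$(\mathcal GV,q)_K=(\nabla v,q)_K-(v-\varphi,q\cdot\boldsymbol n)_{\partial K}$
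for all vector polynomials $q$ of degree $k$, and set
\[
a_K^n(U,V)=\frac1\tau\int_{t_{n-1}}^{t_n}
(A(\cdot,t,\mathcal GU),\mathcal GV)_K\,dt+\mu(u-\lambda,v-\varphi)_{\partial K}.
\]
The inverse inequality $\norm q_{\partial K}^2\le Ck^2h^{-1}\norm q_K^2$ of
\cite{WH} gives \eqref{eq:A} for the first form when $\alpha$ is large enough. It
also gives $\norm{\mathcal GV-\nabla v}_K^2\le C\mu\norm{v-\varphi}_{\partial K}^2$,
so the second form satisfies \eqref{eq:A} for every $\alpha>0$ by \eqref{eq:flux}.
\end{example}

Let $f^n$ be the mean of $f$ over step $n$, and let $u_h^0$ be the $L^2$
projection of $u_0$. The backward Euler HDG solution
$U_h^n=(u_h^n,\lambda_h^n)\in X_h^0$ is defined by
\begin{equation}\label{eq:global}
(u_h^n-u_h^{n-1},v)_\OM+\tau\sum_Ka_K^n(U_h^n,V)=\tau(f^n,v)_\OM,
\qquad\forall V\in X_h^0.
\end{equation}
Each step is a strongly monotone and Lipschitz equation in finite dimensions, so
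it has a unique solution.

A \emph{local solution} on $\OM_i\times I_j$, with the steps of the slab numbered
$1,\dots,M$, consists of an initial state $u^0$, pairs
$U^n=(u^n,\lambda^n)\in X_i$ and fluxes $\sigma^n\in\Lambda_i$ such that
\begin{equation}\label{eq:local}
(u^n-u^{n-1},v)_{\OM_i}+\tau\sum_{K\subset\OM_i}a_K^n(U^n,V)
=\tau(f^n,v)_{\OM_i}+\tau(\sigma^n,\varphi)_{\partial\OM_i}
\end{equation}
for all $V\in X_i$. For IPH, $\sigma=\partial_{\boldsymbol n}u-\mu(u-\lambda)$.
The restriction of $U_h$ is a local solution, its flux being defined by the test
functions with $v=0$ and $\varphi$ supported on $\partial\OM_i$. By
\eqref{eq:global}, the two fluxes on a common face of two subdomains add up to
zero.

\section{A two-level optimized Schwarz method}\label{sec:osm}

\subsection{Definition of the method}
For every coarse face $F$ on a subdomain boundary and every slab $I_j$, choose a
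symmetric positive definite operator $Z_F$ on the discrete functions on
$F\times I_j$. The subdomains on the two sides of $F$ use the same $Z_F$. The
\emph{impedance} $Z$ on $\Sigma$ acts face by face, and we write
$\norm g_Z^2=(Zg,g)_\Sigma$ and $\norm\sigma_{Z^{-1}}^2=(Z^{-1}\sigma,\sigma)_\Sigma$.
Robin conditions correspond to $Z=pI$ with $p>0$.

The data entering $\OM_i\times I_j$ is a pair $y=(w,g)$, made of an initial state
$w$ and lateral data $g\in\Lambda_i^M$. These pairs form a Hilbert space $W_{ij}$
with
\[
\norm y^2:=\norm w_{\OM_i}^2+\tfrac12\norm g_Z^2.
\]
The \emph{subdomain problem} is to find the local solution with
\begin{equation}\label{eq:robin}
u^0=w,\qquad \lambda+Z^{-1}\sigma=g\quad\text{on }\Sigma.
\end{equation}
Insert $\sigma=Z(g-\lambda)$ into \eqref{eq:local} and sum over $n$. The result is
a strongly monotone and Lipschitz equation on $X_i^M$, so the subdomain problem
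has a unique solution. The data leaving the subdomain is
\[
\Sc(y):=(u^M,\lambda-Z^{-1}\sigma)\in W_{ij}.
\]
This is the scattering form of a Schwarz method \cite{CGJ}, with the slab ends as
additional interfaces.

Let $W$ be the orthogonal sum of all $W_{ij}$, on which $\Sc$ acts componentwise.
The linear \emph{exchange operator} $\Pi:W\to W$ does three things.
\begin{itemize}
\item It swaps the two lateral components on each interior face.
\item It changes the sign of the lateral component on $\partial\OM$, which imposes
the Dirichlet condition.
\item It moves the state component from $(i,j)$ to $(i,j+1)$. The first slab
receives zero, and the states of the last slab are dropped.
\end{itemize}
Thus $\norm{\Pi y}\le\norm y$. Let $\yin\in W$ contain $u_h^0$ in the state
components of the first slab and zero elsewhere. Let $y^*$ be the data
\eqref{eq:robin} of the restrictions of $U_h$. Then
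\begin{equation}\label{eq:fixed}
y^*=\Pi\Sc(y^*)+\yin.
\end{equation}

The coarse space $W_0\subset W$ is spanned by the constants
$\one_{ij}:=(1,1)\in W_{ij}$. We denote by $P$ the orthogonal projection onto
$W_0$.

\begin{algorithm}\label{alg}
Choose any $y^0\in W$. For $\nu=0,1,\dots$ do the following.
\begin{enumerate}
\item Solve all subdomain problems in parallel, and form the residual
\[
\res^\nu:=\Pi\Sc(y^\nu)+\yin-y^\nu.
\]
\item Find $c^\nu\in W_0$ such that $P(I-\Pi)c^\nu=P\,\res^\nu$.
\item Set $y^{\nu+1}:=\Pi\big(\Sc(y^\nu)+c^\nu\big)+\yin$.
\end{enumerate}
\end{algorithm}

Write $c^\nu=\sum c_{ij}\one_{ij}$ and $z_F:=\frac12(Z_F1,1)_{F\times I_j}>0$. Then
step (2) reads
\begin{equation}\label{eq:coarse}
|\OM_i|\,(c_{ij}-c_{i,j-1})+\sum_{F\subset\partial\OM_i}z_F\,(c_{ij}-c_{i(F),j})
=(\res^\nu,\one_{ij})_W.
\end{equation}
Here $i(F)$ is the neighbor across $F$, we put $c_{i(F),j}:=-c_{ij}$ if
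$F\subset\partial\OM$, and $c_{i0}:=0$. This is a backward Euler finite volume
scheme with two-point fluxes. On each slab its matrix is a strictly diagonally
dominant M-matrix, so the algorithm is well defined. The matrix does not involve
$A$, and \eqref{eq:coarse} need not be consistent with \eqref{eq:pde}.

\begin{example}
Take IPH, a single time step, $Z=pI$, and omit the coarse correction. Apart from
the treatment of $\partial\OM$, this is the method of \cite{GH18}, whose parameter
$\gamma$ is given by $p=(2\gamma-1)\mu$.
\end{example}

Three questions arise.
\begin{enumerate}
\item Is Algorithm \ref{alg} scalable in space and in time?
\item Which Robin parameter should be used?
\item How much can be gained from a better impedance?
\end{enumerate}
Section \ref{sec:analysis} answers the first two, and Section \ref{sec:haar} the
third.

\subsection{Analysis of the method}\label{sec:analysis}
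Consider two local solutions on the same space-time subdomain. Whenever we speak
of such a pair, $e^0$, $E^n=(e^n,\lambda^n)$ and $\sigma^n$ denote the
\emph{differences} of their initial states, solutions and fluxes. We put
\[
\Dis:=\sum_{n=1}^M\big(\tau|E^n|_{1,\OM_i}^2+\norm{e^n-e^{n-1}}_{\OM_i}^2\big).
\]

\begin{definition}\label{def:theta}
A number $\Theta\ge1$ is a \emph{local constant} for $Z$ if, for every space-time
subdomain and every pair of local solutions on it, there is $c_0\in\RE$ with
\begin{equation}\label{eq:theta}
\norm{e^M-c_0}_{\OM_i}^2+\norm{\lambda-c_0}_Z^2+\norm\sigma_{Z^{-1}}^2
\le\Theta\,\Dis.
\end{equation}
\end{definition}

Let $U_i^{\nu,n}$ be the solution computed on $\OM_i$ at time $t_n$ in iteration
$\nu$. Let $\hat u_j^\nu$ be the function on $\OM$ which equals, on $\OM_i$, the
computed final state of slab $j$ plus $c_{ij}$. We measure the error by
$\Err_\nu:=\norm{(I-P)(y^\nu-y^*)}$.

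\begin{theorem}[Convergence estimate]\label{thm:main}
Let $\Theta$ be a local constant for $Z$, and set
\begin{equation}\label{eq:rho}
\rho:=\Big(1+\frac{2\alpha_0}\Theta\Big)^{-1/2}\le1-\frac c\Theta.
\end{equation}
For every initial guess the iterates of Algorithm \ref{alg} converge to $y^*$, and
$\Err_{\nu+1}\le\rho\,\Err_\nu$. Moreover
\begin{align}
2\alpha_0\sum_{i=1}^{N_s}\sum_{n=1}^{MN_t}\tau|U_i^{\nu,n}-U_h^n|_{1,\OM_i}^2
&\le\rho^{2\nu}\Err_0^2,\label{eq:energy}\\
\max_{1\le j\le N_t}\norm{\hat u_j^\nu-u_h^{jM}}_\OM&\le\rho^{\nu+1}\Err_0,
\label{eq:linf}\\
\norm{\res^{\nu+1}}&\le2\rho^{\nu+1}\Err_0.\label{eq:res}
\end{align}
\end{theorem}

The residual consists of the jumps of the iterate between slabs, and of the
mismatch of traces and fluxes on the lateral faces. So \eqref{eq:energy} and
\eqref{eq:res} together bound the error inside the subdomains and across all
interfaces.

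\begin{theorem}[Optimized Robin conditions]\label{thm:robin}
Let $Z=pI$, let $M\ge1$ be arbitrary, and put $\theta:=(M-1)\tau/H^2$. Then
\begin{equation}\label{eq:thetarobin}
\Theta=C\Big(\frac\mu p+(1+\theta^2)\Big(pH+\frac{H^2}{M\tau}\Big)\Big)
\end{equation}
is a local constant. In particular, $p=k/\sqrt{hH}$ gives
\begin{equation}\label{eq:rhorobin}
\rho\le1-\frac ck\sqrt{\frac hH}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $\tau>0$ is arbitrary and $M$ is given by \eqref{eq:slab};
\item[(ii)] $M=1$ and $\tau\ge H^2\sqrt{h/H}/k$.
\end{enumerate}
\end{theorem}

Case (ii) with a single slab is the problem left open in \cite{GH18}. The rate
found there for $\tau=O(H^2)$ now holds for all larger time steps. By equivalence
of norms, Theorem \ref{thm:robin} also shows that every impedance has some local
constant.

We begin the proofs with the equation for a difference. Subtracting the two
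equations \eqref{eq:local} gives
\begin{equation}\label{eq:diff}
(e^n-e^{n-1},v)_{\OM_i}+\tau b^n(V)=\tau(\sigma^n,\varphi)_{\partial\OM_i},
\qquad\forall V\in X_i,
\end{equation}
where, by \eqref{eq:A}, the linear functional $b^n$ satisfies
\begin{equation}\label{eq:b}
b^n(E^n)\ge\alpha_0|E^n|_{1,\OM_i}^2,\qquad
|b^n(V)|\le\alpha_1\sum_{K\subset\OM_i}|E^n|_{1,K}|V|_{1,K}.
\end{equation}
In particular $b^n$ vanishes on constants. Testing with $E^n-(c_0,c_0)$, for any
$c_0\in\RE$, we get
\begin{multline}\label{eq:identity}
\norm{e^n-c_0}_{\OM_i}^2-\norm{e^{n-1}-c_0}_{\OM_i}^2
+\norm{e^n-e^{n-1}}_{\OM_i}^2+2\tau b^n(E^n)\\
=2\tau(\sigma^n,\lambda^n-c_0)_{\partial\OM_i}.
\end{multline}

\begin{lemma}\label{lem:local}
Let $y,y'\in W_{ij}$, and let $\Dis$ belong to the two corresponding local
solutions. Then $\Sc(y)-\Sc(y')=P(y-y')+r$, where $Pr=0$ and
\begin{equation}\label{eq:r}
\norm r^2+2\alpha_0\Dis\le\norm{(I-P)(y-y')}^2,\qquad\norm r^2\le\Theta\Dis.
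\end{equation}
Consequently $\norm r\le\rho\norm{(I-P)(y-y')}$.
\end{lemma}

\begin{proof}
We have
\[
y-y'=(e^0,\lambda+Z^{-1}\sigma),\qquad\Sc(y)-\Sc(y')=(e^M,\lambda-Z^{-1}\sigma).
\]
Testing \eqref{eq:diff} with $V=(1,1)$ and summing gives
$(e^M-e^0,1)_{\OM_i}=(\sigma,1)_\Sigma$. This says that the two vectors have the
same inner product with $\one_{ij}$, and hence the same projection onto $W_0$.
Next, \eqref{eq:identity} with $c_0=0$ and $2\alpha_0\le1$ give
\[
\norm{y-y'}^2-\norm{\Sc(y)-\Sc(y')}^2
=\norm{e^0}_{\OM_i}^2-\norm{e^M}_{\OM_i}^2+2(\sigma,\lambda)_\Sigma
\ge2\alpha_0\Dis.
\]
The coarse parts cancel on the left, which proves the first inequality. Finally,
$r$ is the error of the best approximation by constants, so
\[
\norm r^2\le\norm{e^M-c_0}_{\OM_i}^2+\tfrac12\norm{\lambda-c_0-Z^{-1}\sigma}_Z^2
\le\Theta\Dis
\]
by \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
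Let $\varepsilon^\nu:=y^\nu-y^*$. By Lemma \ref{lem:local}, applied on every
subdomain,
\[
\Sc(y^\nu)-\Sc(y^*)=P\varepsilon^\nu+r^\nu,\qquad Pr^\nu=0,\qquad
\norm{r^\nu}\le\rho\,\Err_\nu.
\]
Steps (2) and (3) give $P(y^{\nu+1}-y^\nu)=P(\res^\nu+\Pi c^\nu)=c^\nu$. Therefore
\begin{equation}\label{eq:out}
\Sc(y^\nu)+c^\nu-\Sc(y^*)=r^\nu+P\varepsilon^{\nu+1},
\end{equation}
and with \eqref{eq:fixed} we obtain
\begin{equation}\label{eq:key}
\varepsilon^{\nu+1}=\Pi\big(r^\nu+P\varepsilon^{\nu+1}\big).
\end{equation}
The two terms in parentheses are orthogonal, and $\Pi$ does not increase the norm.
Hence
\[
\Err_{\nu+1}^2+\norm{P\varepsilon^{\nu+1}}^2=\norm{\varepsilon^{\nu+1}}^2
\le\norm{r^\nu}^2+\norm{P\varepsilon^{\nu+1}}^2.
\]
The coarse error cancels, and $\Err_{\nu+1}\le\norm{r^\nu}\le\rho\,\Err_\nu$. By
\eqref{eq:key}, $P\varepsilon^{\nu+1}$ solves the coarse problem with right-hand
side $P\Pi r^\nu\to0$. So $y^\nu\to y^*$.

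Estimate \eqref{eq:energy} follows from \eqref{eq:r}. For \eqref{eq:linf}, repeat
the last computation on the slabs $1,\dots,j$ only. There $\Pi$ preserves the norm,
except that it drops the states of slab $j$. By \eqref{eq:out} these states form
$\hat u_j^\nu-u_h^{jM}$, so its norm is at most $\norm{r^\nu}$. Finally,
\eqref{eq:key} gives
\[
\res^{\nu+1}=\Pi(r^{\nu+1}+P\varepsilon^{\nu+1})-\varepsilon^{\nu+1}
=\Pi(r^{\nu+1}-r^\nu),
\]
which proves \eqref{eq:res}.
\end{proof}

To estimate $\Theta$ we need a Poincar\'e inequality in space and time. Its proof
is in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:parabolic}
For every pair of local solutions there is $c_0\in\RE$ such that
\[
H^{-2}\norm{e-c_0}_{\OM_i\times I_j}^2+H^{-1}\norm{\lambda-c_0}_\Sigma^2
\le C(1+\theta^2)\Dis.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:robin}]
Test \eqref{eq:diff} with $v=0$, with $\varphi=\sigma^n$ on $\partial\OM_i$ and
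with $\varphi=0$ on the other faces. By \eqref{eq:b} this gives
$\norm{\sigma^n}_{\partial\OM_i}\le\alpha_1\mu^{1/2}|E^n|_{1,\OM_i}$, and so
\begin{equation}\label{eq:sigma}
\norm\sigma_\Sigma^2\le\alpha_1^2\mu\Dis.
\end{equation}
Next multiply \eqref{eq:identity} by $\zeta^n:=(n-1)/M$, drop the nonnegative
terms and sum by parts. We obtain
\begin{equation}\label{eq:final}
\norm{e^M-c_0}_{\OM_i}^2\le\frac1{M\tau}\norm{e-c_0}_{\OM_i\times I_j}^2
+2\big(\sigma,\zeta(\lambda-c_0)\big)_\Sigma.
\end{equation}
Since $0\le\zeta\le1$, the last term is at most
$p^{-1}\norm\sigma_\Sigma^2+p\norm{\lambda-c_0}_\Sigma^2$. Lemma
\ref{lem:parabolic} and \eqref{eq:sigma} now give \eqref{eq:thetarobin}.

For $p=k/\sqrt{hH}$, both $\mu/p$ and $pH$ are of order $k\sqrt{H/h}$. In cases (i)
and (ii) we have $\theta<4$ and $H^2/(M\tau)\le k\sqrt{H/h}$. So
\eqref{eq:rhorobin} follows from \eqref{eq:rho}.
\end{proof}

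If parallelism in time is not wanted, each spatial subdomain can sweep through the
whole time window, as in waveform relaxation. We keep the lateral data and the
means of the initial states that step (3) provides. Each slab is then started from
the final state just computed on the preceding slab, shifted by a constant to have
the prescribed mean. In formulas, let $R$ be the orthogonal projection
$(w,g)\mapsto(w-\bar w_{\OM_i},0)$, and replace step (3) by
\begin{equation}\label{eq:wr}
\begin{aligned}
(I-R)y^{\nu+1}&=(I-R)\big(\Pi(\Sc(y^\nu)+c^\nu)+\yin\big),\\
Ry^{\nu+1}&=R\big(\Pi\Sc(y^{\nu+1})+\yin\big).
\end{aligned}
\end{equation}
The second equation is solved by the forward sweep, without communication.

\begin{corollary}[Waveform relaxation]\label{cor:wr}
The iteration with \eqref{eq:wr} converges to $y^*$ and satisfies
\eqref{eq:energy} with the same $\rho$.
\end{corollary}

\begin{proof}
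We have $R\Pi=\Pi R$ and $RP=PR=0$. In place of \eqref{eq:key} we therefore get
\[
(I-R)\varepsilon^{\nu+1}=\Pi\big((I-R)r^\nu+P\varepsilon^{\nu+1}\big),\qquad
R\varepsilon^{\nu+1}=\Pi Rr^{\nu+1}.
\]
As before, $\Err_{\nu+1}^2\le\norm{(I-R)r^\nu}^2+\norm{Rr^{\nu+1}}^2$. Let
$\Dis_\nu$ be the sum of $\Dis$ over all subdomains in iteration $\nu$. The first
inequality in \eqref{eq:r} gives
\[
\norm{(I-R)r^{\nu+1}}^2+2\alpha_0\Dis_{\nu+1}\le\norm{(I-R)r^\nu}^2,
\]
and the second one then gives
$\norm{(I-R)r^{\nu+1}}\le\rho\norm{(I-R)r^\nu}$. Since
$\norm{r^0}\le\rho\,\Err_0$, we obtain $2\alpha_0\Dis_\nu\le\rho^{2\nu}\Err_0^2$.
Hence $r^\nu\to0$, and $y^\nu\to y^*$ follows as in Theorem \ref{thm:main}.
\end{proof}

\subsection{A logarithmic contraction factor}\label{sec:haar}
One Robin parameter has to serve all length scales between $h$ and $H$. We now
give each scale its own parameter. Assume that there are nested, conforming and
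uniformly shape-regular meshes $\Tl0,\Tl1,\dots,\Tl L=\Th$, where the elements of
$\Tl\ell$ have diameter comparable to $h_\ell:=2^{-\ell}H$, and $h=h_L$. Take $M$
from \eqref{eq:slab}. At level $\ell$, divide each slab into intervals of length
$\tau_\ell:=\max\{\tau,4^{-\ell}M\tau\}$. These partitions are nested, and
\begin{equation}\label{eq:taul}
\tau_\ell\ge\max\{\tau,h_\ell^2\},\qquad
\tau_\ell<4h_\ell^2\quad\text{whenever }\tau_\ell>\tau.
\end{equation}

A \emph{patch} of level $\ell$ is a set $B=F\times J\subset\Sigma$, where $F$ is a
face of $\Tl\ell$ and $J$ is an interval of level $\ell$. For $0\le\ell\le L$, let
$\pi_\ell$ replace a function by its means over the patches of level $\ell$. With
$\pi_{-1}:=0$ and $\pi_{L+1}:=I$, we define
\begin{equation}\label{eq:haar}
Z:=\kappa\sum_{\ell=0}^{L+1}h_\ell^{-1}(\pi_\ell-\pi_{\ell-1}),\qquad
\kappa:=\sqrt{(L+1)(L+k^2)}.
\end{equation}
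This operator acts on each coarse face separately and does not depend on $A$. Both
$Z$ and $Z^{-1}$ are applied by a Haar transform in linear time.

\begin{theorem}[Multilevel impedance]\label{thm:haar}
For the impedance \eqref{eq:haar}, $\Theta=C\kappa$ is a local constant. Hence, for
every $\tau>0$, Theorem \ref{thm:main} and Corollary \ref{cor:wr} hold with
\[
\rho\le1-\frac c{\sqrt{(L+1)(L+k^2)}},\qquad L=\log_2\frac Hh.
\]
\end{theorem}

The proof rests on the following two estimates, which are proved in Appendix
\ref{sec:app}. They are a parabolic counterpart of Oswald's result that Haar norms
are equivalent to $H^{\pm1/2}$ norms up to the square of the number of levels
\cite{Oswald}.

\begin{lemma}\label{lem:haar}
Every pair of local solutions satisfies
\begin{gather}
\sum_{\ell=0}^Lh_\ell^{-1}\norm{(I-\pi_\ell)\lambda}_\Sigma^2\le C\Dis,
\label{eq:trace}\\
h_\ell\norm{\pi_\ell\sigma}_\Sigma^2\le C(L+k^2)\Dis,\qquad0\le\ell\le L+1.
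\label{eq:fluxlevel}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:haar}]
Put
\[
\mathcal N(\varphi):=H^{-1}\norm\varphi_\Sigma^2
+\sum_{\ell=0}^Lh_{\ell+1}^{-1}\norm{(I-\pi_\ell)\varphi}_\Sigma^2,
\]
so that $\norm\varphi_Z^2\le\kappa\mathcal N(\varphi)$. Take $c_0$ from Lemma
\ref{lem:parabolic}, where $\theta<4$. That lemma and \eqref{eq:trace} give
$\mathcal N(\lambda-c_0)\le C\Dis$. By \eqref{eq:fluxlevel},
\[
\norm\sigma_{Z^{-1}}^2\le\kappa^{-1}\sum_{\ell=0}^{L+1}h_\ell\norm{\pi_\ell\sigma}_\Sigma^2
\le C\kappa\Dis.
\]

It remains to bound the final state. On an interval of level $\ell$, the weight
$\zeta$ in \eqref{eq:final} varies by $(\tau_\ell-\tau)/(M\tau)\le4^{-\ell}$.
Comparing $\zeta\varphi$ with $(\pi_\ell\zeta)(\pi_\ell\varphi)$, we find
\[
\norm{(I-\pi_\ell)(\zeta\varphi)}_\Sigma\le\norm{(I-\pi_\ell)\varphi}_\Sigma
+4^{-\ell}\norm\varphi_\Sigma,
\]
and so $\mathcal N(\zeta\varphi)\le C\mathcal N(\varphi)$. Since $M\tau\ge H^2$,
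\eqref{eq:final} and Lemma \ref{lem:parabolic} yield
\[
\norm{e^M-c_0}_{\OM_i}^2\le C\Dis+2\norm\sigma_{Z^{-1}}\norm{\zeta(\lambda-c_0)}_Z
\le C\kappa\Dis.\qedhere
\]
\end{proof}

\begin{remark}[Solving the subdomain problems]
With Robin conditions a subdomain problem is solved by time stepping. The impedance
\eqref{eq:haar} couples the steps within a slab, but time stepping can still be
used. Fix $w$, and let $\sigma(\lambda)$ be the flux obtained by time stepping with
Dirichlet data $\lambda$. The difference of two such solutions has $e^0=0$, so
\eqref{eq:theta} and \eqref{eq:identity} give
$\norm\sigma_{Z^{-1}}^2\le(\Theta/\alpha_0)(\sigma,\lambda)_\Sigma$. Thus
$\lambda\mapsto\lambda-sZ^{-1}\sigma(\lambda)$ is nonexpansive in $\norm\cdot_Z$ for
$s=2\alpha_0/\Theta$, and
\[
\lambda\ \leftarrow\ \frac{\lambda+s\big(g-Z^{-1}\sigma(\lambda)\big)}{1+s}
\]
converges to the solution of \eqref{eq:robin} with factor $1/(1+s)$. Each digit of
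accuracy costs $O(\kappa)$ Dirichlet solves and no communication.
\end{remark}

\section{Sharpness of the estimates}\label{sec:sharp}

We test the two rates on a model problem for which lower bounds can be proved.
Let $\OM$ be a square, divided into any number of square subdomains of side $H$.
Cut each subdomain along both diagonals to get $\Tl0$, and refine $L\ge1$ times by
joining edge midpoints. We discretize the heat equation by IPH and take one time
step, with $T=\tau=H^2$ and $M=1$. Algorithm \ref{alg} is then an affine iteration,
and we denote the spectral radius of its linear part by $\rho_*$. We call $Z$
\emph{symmetric} if the same $Z_F$ is used on all sides of the subdomains, and
$Z_F$ commutes with the reflection of $F$ in its midpoint. Robin conditions and
\eqref{eq:haar} are both symmetric.

\begin{theorem}\label{thm:sharp}
For this problem, $\rho_*\ge1-C\sqrt{h/H}/k$ for $Z=pI$ and every $p>0$. For every
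symmetric impedance, $\rho_*\ge1-C/\log_2(H/h)$.
\end{theorem}

\begin{proof}
Let $\OM_1=(0,H)^2$. Call a function on $\partial\OM_1$ \emph{odd} if it changes
sign under $x_1\mapsto H-x_1$. Consider errors whose state components vanish, and
whose lateral components are obtained from an odd function on $\partial\OM_1$ by
repeated odd reflection across the interfaces. The subdomain solves preserve these
symmetries. Hence the coarse correction vanishes, and $\Pi$ acts on the lateral
data as $-I$.

Write $\sigma=\mathcal A\lambda$ for the error equation on $\OM_1$ with $e^0=0$.
The Schur complement $\mathcal A$ is symmetric, and by \eqref{eq:A} the number
$(\mathcal A\lambda,\lambda)_{\partial\OM_1}$ is comparable to
\[
\mathcal J(\lambda):=\min\big\{H^{-2}\norm v_{\OM_1}^2+|V|_{1,\OM_1}^2:\
V\in X_1,\ \varphi=\lambda\text{ on }\partial\OM_1\big\}.
\]
Every eigenvalue $s$ of $Z^{-1}\mathcal A$ on odd functions gives the eigenvalue
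$(s-1)/(s+1)$ of the iteration. Let $s_-\le s_+$ be the extreme ones, and
$q:=\sqrt{s_+/s_-}$. Either $s_+\ge q$ or $s_-\le1/q$, so
\begin{equation}\label{eq:lower}
\rho_*\ge\frac{q-1}{q+1}\ge1-\frac2q.
\end{equation}

Let $Z=pI$. The trace of $x_1-H/2$ satisfies
$\mathcal J(\lambda)\le CH^{-1}\norm\lambda_{\partial\OM_1}^2$. For a second test
function, let $F$ be the vertical boundary edge of $\Th$ that ends at the origin.
On $F$, let $\lambda$ be the reproducing kernel for evaluation at the origin, so
that $\lambda(0)^2=(k+1)^2h^{-1}\norm\lambda_F^2$. Extend it to the mirror image of
$F$ as an odd function, and by zero elsewhere. On every edge $F'$ of an element $K$
ending at the origin, any $V\in X_1$ satisfies
\[
\big|v|_K(0)-\varphi|_{F'}(0)\big|^2\le(k+1)^2|F'|^{-1}\norm{v-\varphi}_{F'}^2
\le C|V|_{1,K}^2.
\]
Passing from $F$ through the two elements at the origin to the horizontal side,
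where $\lambda=0$, we get $\lambda(0)^2\le C\mathcal J(\lambda)$. Thus
$q^2\ge ck^2H/h$, and \eqref{eq:lower} proves the first claim.

For the second claim we may assume that $L$ is large. Let $r_0=\sqrt{hH}$. Take the
continuous piecewise linear interpolant of
\[
\min\Big\{1,\frac{\max\{0,\log(H/(4|x|))\}}{\log(H/(4r_0))}\Big\}
\]
and subtract its mirror image. The trace $\lambda$ of this function is odd, and
$\mathcal J(\lambda)\le C/L$. Let $\lambda'$ be obtained from $\lambda$ by changing
the sign on the two horizontal sides. It is odd as well, and
$\norm{\lambda'}_Z=\norm\lambda_Z$ because $Z$ acts side by side.

Let $V$ be any extension of $\lambda'$. For each integer $1\le m\le r_0/(6h)$,
choose a quarter circle around the origin, with radius within $h/2$ of $3mh$, which
avoids the vertices. It crosses a chain of at most $Cm$ elements, which leads from
an edge where $\varphi=-1$ to an edge where $\varphi=1$. The means of $\varphi$ on
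two edges of an element $K$ differ by at most $C|V|_{1,K}$. By the Cauchy--Schwarz
inequality, the chain contributes at least $c/m$ to $|V|_{1,\OM_1}^2$. Different
chains have no common element, so $\mathcal J(\lambda')\ge cL$. Hence
$q^2\ge cL^2$, and we conclude with \eqref{eq:lower}.
\end{proof}

So \eqref{eq:rhorobin} has the best possible order in $h$, $H$ and $k$, and for
fixed $k$ no symmetric impedance improves the order in Theorem \ref{thm:haar}.

\section{Conclusion}

A linear finite volume problem with one unknown per space-time subdomain makes the
optimized Schwarz method scalable in both space and time. This holds for
quasilinear equations with measurable coefficients and for any initial guess. The
number of iterations per digit is $O(k\sqrt{H/h})$ with Robin conditions, and
$O(\log(H/h))$ for fixed $k$ with the multilevel impedance.

The analysis has limits. The constants depend on the ratio $a_1/a_0$, and we have
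not treated lower-order terms or graded meshes. We do not know the best dependence
on $k$ for multilevel impedances. We have also not carried out numerical
experiments, which are needed to see from which ratio $H/h$ on the multilevel
impedance pays for its more expensive subdomain problems.

\appendix

\section{Proof of the local estimates}\label{sec:app}

We fix a pair of local solutions on $\OM_i\times I_j$. Define a function $G\ge0$,
constant on each set $K\times(t_{n-1},t_n]$, by
\[
G^2:=|K|^{-1}\big(|E^n|_{1,K}^2+\tau^{-1}\norm{e^n-e^{n-1}}_K^2\big).
\]
Its restriction to step $n$ is denoted by $G^n$. Then
$\int_{\OM_i\times I_j}G^2=\Dis$, and \eqref{eq:b} gives
\begin{equation}\label{eq:bG}
|b^n(V)|\le\alpha_1\sum_{K\subset\OM_i}|K|^{-1/2}|V|_{1,K}\int_KG^n.
\end{equation}

For a simplex $D\subset\OM_i$ of $\Tl\ell$, let $\beta_D$ be the product of its
barycentric coordinates, scaled to have mean one and extended by zero. Let
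$\hat e_D^n$ be the mean of $e^n\beta_D$ over $D$. Weighted means of this kind are
a classical tool in parabolic regularity theory \cite{Struwe}. The case $\ell=0$ of
the next lemma does not need the intermediate meshes.

\begin{lemma}
For $n=1,\dots,M$,
\begin{align}
\int_D|e^n-\bar e_D^n|&\le Ch_\ell\int_DG^n,\label{eq:L1}\\
|(e^n-e^{n-1},\beta_D)_D|&\le C\tau h_\ell^{-1}\int_DG^n,\label{eq:bubble}\\
\int_D|e^n-e^{n-1}|&\le\tau^{1/2}\int_DG^n.\label{eq:step}
\end{align}
\end{lemma}

\begin{proof}
The total variation of $e^n$ in $D$ is at most
\[
\sum_{K\subset D}\Big(\int_K|\nabla e^n|+\int_{\partial K}|e^n-\lambda^n|\Big)
\le C\sum_{K\subset D}|K|^{1/2}|E^n|_{1,K}\le C\int_DG^n.
\]
On a convex set, the $L^1$ distance of a function of bounded variation from its
mean is at most the diameter times the total variation \cite{AD}. This proves
\eqref{eq:L1}.

For \eqref{eq:bubble}, test \eqref{eq:diff} with the pair $V$ of $L^2$ projections
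of $\beta_D$ on elements and on faces. Its face component vanishes on $\partial D$
and outside $D$, so the flux term is zero. The first term of \eqref{eq:diff} equals
$(e^n-e^{n-1},\beta_D)_D$. We claim that
$|V|_{1,K}\le C\norm{\nabla\beta_D}_K\le C|K|^{1/2}h_\ell^{-1}$ for $K\subset D$. If
$k\ge d+1$, the projections reproduce $\beta_D$ and the claim is clear. If $k\le d$,
then $\mu\le C/h$, and it follows from the inverse, trace and Poincar\'e
inequalities on $K$. Now apply \eqref{eq:bG}.

Estimate \eqref{eq:step} is the Cauchy--Schwarz inequality on each element.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:parabolic}]
Fix one simplex $D\subset\OM_i$ of $\Tl0$. Since
$|\hat e_D^n-\bar e_{\OM_i}^n|\le CH^{-d/2}\norm{e^n-\bar e_{\OM_i}^n}_{\OM_i}$,
inequality \eqref{eq:poincare} gives
\[
H^{-2}\norm{e^n-\hat e_D^n}_{\OM_i}^2
+H^{-1}\norm{\lambda^n-\hat e_D^n}_{\partial\OM_i}^2\le C|E^n|_{1,\OM_i}^2.
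\]
Let $c_0:=\hat e_D^M$. Summing \eqref{eq:bubble} over at most $M-1$ steps and using
the Cauchy--Schwarz inequality, we get
$|\hat e_D^n-c_0|^2\le C\theta H^{-d}\Dis$. Hence
\[
H^{d-2}\sum_{n=1}^{M-1}\tau|\hat e_D^n-c_0|^2\le C\theta^2\Dis.
\]
The triangle inequality completes the proof.
\end{proof}

From now on we are in the setting of Section \ref{sec:haar}. A \emph{cell} of level
$\ell$ is a set $Q=D\times J$, where $D\subset\OM_i$ is a simplex of $\Tl\ell$ and
$J$ is an interval of level $\ell$. Let $\mathcal B_\ell$ be the set of those cells
for which $D$ touches $\partial\OM_i$. Each patch $B=F\times J$ is a face of exactly
one cell $Q(B)\in\mathcal B_\ell$, and $|Q(B)|$ is comparable to $h_\ell|B|$. If
$B'\subset B$, then $Q(B')\subset Q(B)$. A cell has at most $d+1$ patches as faces.

The boundary layers of the different levels overlap. The next lemma shows that
this costs no logarithm, provided one works with means of $G$.

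\begin{lemma}\label{lem:carleson}
Let $\gamma_\ell^2:=\sum_{Q\in\mathcal B_\ell}|Q|\,\bar G_Q^2$. Then
$\sum_{\ell=0}^L\gamma_\ell^2\le C\Dis$.
\end{lemma}

\begin{proof}
Let $\delta(x):=\dist(x,\partial\OM_i)$. For $Q=D\times J\in\mathcal B_\ell$ we have
$\dist(x,\partial D)\le\delta(x)\le Ch_\ell$ on $D$. The mean of
$(\delta/h_\ell)^{-1/2}$ over $D$ is therefore bounded, and the Cauchy--Schwarz
inequality gives
\[
|Q|\,\bar G_Q^2\le C\int_Q(\delta/h_\ell)^{1/2}G^2.
\]
For fixed $x$, the sum of $(\delta(x)/h_\ell)^{1/2}$ over the levels with
$\delta(x)\le Ch_\ell$ is a bounded geometric sum.
\end{proof}

\begin{proof}[Proof of \eqref{eq:trace}]
Let $Q=D\times J$ be a cell of level $\ell$. By \eqref{eq:L1},
$|\hat e_D^n-\bar e_D^n|\le Ch_\ell\bar G_D^n$. If $J$ contains two different steps
$n$ and $n'$, then $\tau_\ell<4h_\ell^2$ by \eqref{eq:taul}, and \eqref{eq:bubble}
gives $|\hat e_D^n-\hat e_D^{n'}|\le Ch_\ell\bar G_Q$. Averaging over $n'$, we find
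for every step $n$ in $J$
\begin{equation}\label{eq:means}
|\bar e_D^n-\bar e_Q|\le Ch_\ell\big(\bar G_D^n+\bar G_Q\big).
\end{equation}
Together with \eqref{eq:L1} this gives $\int_Q|e-\bar e_Q|\le Ch_\ell|Q|\bar G_Q$.
Consequently $|\bar e_{Q'}-\bar e_Q|\le Ch_\ell\bar G_Q$ for every cell
$Q'\subset Q$ of level $\ell+1$.

Let $\phi_\ell$ be the function on $\Sigma$ that equals $\bar e_{Q(B)}$ on each
patch $B$ of level $\ell$. We have just shown that
$\norm{\phi_{\ell+1}-\phi_\ell}_\Sigma^2\le Ch_\ell\gamma_\ell^2$. On the finest
level, $\norm{\lambda^n-\bar e_K^n}_{\partial K}^2\le Ch|E^n|_{1,K}^2$ and
\eqref{eq:means} give $\norm{\lambda-\phi_L}_\Sigma^2\le Ch\Dis$. Since
$\pi_\ell\phi_\ell=\phi_\ell$, it follows that
\[
h_\ell^{-1/2}\norm{(I-\pi_\ell)\lambda}_\Sigma
\le h_\ell^{-1/2}\norm{\lambda-\phi_\ell}_\Sigma
\le C\sum_{m=\ell}^{L-1}2^{(\ell-m)/2}\gamma_m+C\,2^{(\ell-L)/2}\Dis^{1/2}.
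\]
Square and sum over $\ell$. Young's inequality for convolutions and Lemma
\ref{lem:carleson} give \eqref{eq:trace}.
\end{proof}

For the flux we first treat test functions that are smooth on the scale of one
level.

\begin{lemma}\label{lem:test}
Let $v^1,\dots,v^M$ be continuous and piecewise linear on $\Tl m$ in $\OM_i$, and
put $v^0=v^{M+1}=0$. Assume that $|v^n|\le1$ and $|v^{n+1}-v^n|\le2\tau/\tau_m$ for
$0\le n\le M$. Let $\omega$ be the union of the sets $D\times(t_{n-1},t_n]$,
$D\in\Tl m$, on which $v$ does not vanish identically. Then
\[
|(\sigma,v)_\Sigma|\le Ch_m^{-1}\int_\omega G.
\]
\end{lemma}

\begin{proof}
Let $V^n$ consist of $v^n$ and its traces on the faces. By \eqref{eq:diff},
\[
(\sigma,v)_\Sigma=\sum_{n=1}^M\tau b^n(V^n)+\sum_{n=1}^M(e^n-e^{n-1},v^n)_{\OM_i}.
\]
The first sum has the required bound by \eqref{eq:bG}, since
$|V^n|_{1,K}=\norm{\nabla v^n}_K$ and $|\nabla v^n|\le C/h_m$. In the second sum,
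write $v^n=\bar v_D^n\beta_D+q^n$ on each $D\in\Tl m$. The bubble terms have the
required bound by \eqref{eq:bubble}. The functions $q^n$ have mean zero on $D$, and
$|q^{n+1}-q^n|\le C\tau/\tau_m$. Summation by parts gives
\[
\sum_{n=1}^M(e^n-e^{n-1},q^n)_D=\sum_{n=0}^M(e^n,q^n-q^{n+1})_D.
\]
If $v^n\not\equiv0$ on $D$, then $n\ge1$, and by \eqref{eq:L1} the $n$th term is at
most $C\tau\tau_m^{-1}h_m\int_DG^n$ in modulus. If $v^n\equiv0$ and
$v^{n+1}\not\equiv0$ on $D$, write $e^n=e^{n+1}-(e^{n+1}-e^n)$. Then \eqref{eq:L1}
and \eqref{eq:step} bound the term by
$C\tau\tau_m^{-1}(h_m+\tau^{1/2})\int_DG^{n+1}$. All other terms vanish. Finally,
$\tau_m^{-1}(h_m+\tau^{1/2})\le2/h_m$ by \eqref{eq:taul}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:fluxlevel}]
For $\ell=L+1$ the estimate is \eqref{eq:sigma}. Let $\ell\le L$, and fix a patch
$B=F\times J$ of level $\ell$, with $J=(t_{n_0},t_{n_1}]$. We decompose the
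indicator function $1_B$ into test functions that live near the rim of $B$. This is
a space-time version of the face cutoff used in substructuring theory \cite{TW}.

For $\ell\le m\le L$, let $\chi_m$ be the continuous function on $\partial\OM_i$,
piecewise linear on the faces of $\Tl m$, which is one at the vertices in the
relative interior of $F$ and zero at all other vertices. Then $\chi_\ell=0$, and
$\chi_m=1$ at the points of $F$ whose distance from $\partial F$ exceeds $Ch_m$. In
time, put
\[
\psi_m^n:=\min\Big\{1,\ \frac\tau{\tau_m}(n-n_0),\ \frac\tau{\tau_m}(n_1+1-n)\Big\}
\quad\text{for }n_0<n\le n_1,
\]
and $\psi_m^n:=0$ otherwise. If $\tau_m=\tau$, then $\psi_m=1_J$. In any case
$\psi_m=1$ on $J$ outside its first and last interval of level $m$.

For $\ell<m\le L$, let $v_m^n$ be continuous and piecewise linear on $\Tl m$, equal
to $\psi_m^n\chi_m-\psi_{m-1}^n\chi_{m-1}$ on $\partial\OM_i$, and zero at the
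vertices not on $\partial\OM_i$. It satisfies the assumptions of Lemma
\ref{lem:test}, and on $\Sigma$
\begin{equation}\label{eq:split}
1_B=\sum_{m=\ell+1}^Lv_m+(1_B-\psi_L\chi_L).
\end{equation}

The function $v_m$ is supported in cells of $\mathcal B_m$ that are contained in
$Q(B)$, and these cells are of two kinds. Those of the first kind lie within
distance $Ch_m$ of $\partial F$. They fill a fraction at most $C(h_m/h_\ell)^2$ of
$Q(B)$. Those of the second kind occur only if $\tau_{m-1}>\tau$, and they lie in the
first or last interval of level $m-1$ of $J$. They fill a fraction at most
$C(h_m/h_\ell)\,\tau_{m-1}/\tau_\ell\le C(h_m/h_\ell)^3$.

Let $\gamma_m(B)^2$ be the part of the sum $\gamma_m^2$ that comes from the cells in
$Q(B)$. Lemma \ref{lem:test} and the Cauchy--Schwarz inequality over the cells give
\[
|(\sigma,v_m)_\Sigma|\le Ch_m^{-1}\,\frac{h_m}{h_\ell}\,|Q(B)|^{1/2}\gamma_m(B)
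\le C\Big(\frac{|B|}{h_\ell}\Big)^{1/2}\gamma_m(B).
\]
The last term in \eqref{eq:split} is bounded by one, and it is supported on a subset
of $B$ of measure at most $C|B|h/h_\ell$. Therefore
\[
\frac{h_\ell}{|B|}\Big|\int_B\sigma\Big|^2
\le C\Big(\sum_{m=\ell+1}^L\gamma_m(B)+h^{1/2}\norm\sigma_B\Big)^2
\le CL\sum_{m=\ell+1}^L\gamma_m(B)^2+Ch\norm\sigma_B^2.
\]
Summed over the patches of level $\ell$, the left side is
$h_\ell\norm{\pi_\ell\sigma}_\Sigma^2$. By Lemma \ref{lem:carleson} and
\eqref{eq:sigma}, the sum of the right sides is at most $C(L+k^2)\Dis$.
\end{proof}

\end{document}
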